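# Cyclic Coordinate Descent in a Fixed Order: Universal Slowdown and Exact Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyclic coordinate descent (Gauss–Seidel) is known to be much slower than its randomized variants on certain specially structured quadratics. We show that the slowdown needs no special structure. If the Hessian is a well-conditioned matrix plus a positive semidefinite matrix of rank $k$ that carries a fixed share of the trace, and its diagonal entries are comparable, then *every* fixed order loses a factor of order $(n/k)^2$, once $n/k$ exceeds a multiple of $\log n$. The leading constant in our bound is sharp. For unit-diagonal Hessians with a large top eigenvalue, we also bound the rate of *almost every* order from both sides. The two bounds coincide for broad classes of matrices. In particular, if all leverage scores are small, the asymptotic per-epoch factor is $1-(4\pi^2+o(1))\lambda_{\min}/\lambda_{\max}^2$.

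**Keywords.** Coordinate descent, Gauss–Seidel, orderings, lower bounds, triangular truncation

## 1. Introduction

Consider the minimization of
$$f(x)=\tfrac12x^TAx, \tag{1.1}$$
where $A\in\mathbb R^{n\times n}$ is symmetric positive definite and $n\ge2$. An iteration of coordinate descent minimizes $f$ exactly along one coordinate. An epoch consists of $n$ iterations, and $x^{\ell n}$ is the iterate after $\ell$ epochs. There are three standard ways to choose the coordinates.

- **CCD** uses one fixed permutation in all epochs.
- **RCD** draws each coordinate uniformly and independently.
- **RPCD** draws a new uniform permutation for each epoch.

Let $P$ be the permutation matrix used by CCD, and write $P^TAP=L_P+\Delta_P+L_P^T$, with $L_P$ strictly lower triangular and $\Delta_P$ diagonal. In the permuted coordinates, an epoch multiplies the iterate by
$$C_P:=-(L_P+\Delta_P)^{-1}L_P^T .$$
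Our subject is the quantity
$$g_P:=1-\rho(C_P)^2, \tag{1.2}$$
where $\rho$ is the spectral radius. For each $\ell$, some $x^0\neq0$ satisfies $f(x^{\ell n})\ge(1-g_P)^\ell f(x^0)$, and by Gelfand's formula the factor $1-g_P$ is asymptotically exact.

Symmetric diagonal scaling of $A$ leaves $g_P$ unchanged [15, Appendix A], so we may normalize the diagonal when convenient.

### 1.1. Previous Work

Suppose that $A$ has unit diagonal, least eigenvalue $\mu$ and largest eigenvalue $\Lambda$. Nesterov [7] showed that RCD reduces the expected objective by a constant factor in $O(1/\mu)$ epochs. For CCD, Sun and Ye [13] proved that
$$g_P\ge\frac{\mu}{\Lambda^2(2+\log n/\pi)^2}; \tag{1.3}$$
see also Oswald [8]. They showed that CCD is slower than RCD by a factor of order $n^2$ on the matrix $\delta I+(1-\delta)\mathbf 1\mathbf 1^T$. They also pointed to the ratio of the largest to the average eigenvalue as an indicator of slow convergence. Xiao, Xiao and Sun [16] obtained the same worst-case gap for symmetrized sweeps.

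Lee and Wright [5] proved that RPCD is fast on the Sun–Ye matrix. Wright and Lee [15] reported that the three variants usually behave alike, but that CCD falls far behind on matrices
$$A=\delta V\Sigma V^T+(1-\delta)\mathbf 1\mathbf 1^T, \tag{1.4}$$
where $V$ is orthogonal, $\Sigma$ is positive diagonal and $\delta$ is small. Seeking to explain this, they proved that RPCD is fast when $V=I$, under restrictions on the parameters. Kim, Lee and Yun [4] compared RPCD with RCD on a permutation-invariant class. Li and Sun [6] have now proved that RPCD needs $O(1/\mu)$ epochs on every problem, which explains why RPCD is fast.

It has remained unexplained why CCD is slow. The lower bounds known to us concern explicit matrices whose iterations can be calculated directly. They leave open whether slow convergence depends on special eigenvectors, and whether a good order, or one initial shuffle, would remove it.

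The evidence points both ways. Oswald and Zhou [9] showed that reordering improves the general upper bounds. For consistently ordered matrices, Young's theory [17] gives the rate exactly, and CCD can beat RCD [2]. On the other hand, Shalev-Shwartz and Zhang [12] found a fixed cyclic order to be far slower than reshuffling on real data.

### 1.2. Contributions

We prove two main results.

**Every order is slow (Theorem 3.2).** Suppose that the diagonal entries of $A$ are at most $1$ and that
$$A=B+G,\qquad \mu I\preceq B\preceq\beta\mu I,\qquad G\succeq0,\qquad \operatorname{rank}G\le k, \tag{1.5}$$
where $\mu>0$ and $k\geq1$. Put $\gamma:=\operatorname{tr}G/(2\pi\beta k)$. If $\gamma>\lceil\log_2n\rceil$, then
$$g_P\le\frac{\mu}{(\gamma-\lceil\log_2n\rceil)^2}\qquad\text{for every }P. \tag{1.6}$$
No assumption is made about eigenvectors, and the constant $2\pi$ cannot be improved.

Thus RCD and RPCD beat the *best* fixed order by a factor of order $\gamma^2$ on every such matrix with $\gamma\ge2\lceil\log_2n\rceil$. The class includes (1.4) when $\Sigma$ has bounded condition number. It also includes every ridge regression problem with a sufficiently wide, normalized data matrix and bounded regularization parameter. A random starting point does not avoid the slowdown, and tuning the steplength removes only part of it.

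**The rate of almost every order (Theorem 4.2).** Let $A$ have unit diagonal, with $\Lambda/\log^4n\to\infty$. For a random fixed order, we enclose $4\pi^2\mu/(\Lambda^2g_P)$ between two explicit quantities that do not depend on the order. This determines exactly when $g_P$ is of order $\mu/\Lambda^2$, and it removes the logarithm from (1.3) for almost every order.

In three broad cases the two quantities agree, giving
$$g_P=(1+o(1))\,\frac{4\pi^2m_2}{\Lambda^2m_1^3},\qquad m_j:=\sum_{a=1}^nv_a^2\,(A^{-j})_{aa}, \tag{1.7}$$
where $v$ is a unit eigenvector for $\Lambda$. One case covers (1.4). In another, that of small leverage scores, (1.7) reduces to $4\pi^2\mu/\Lambda^2$.

### 1.3. Remainder of the Paper

Section 2 relates the eigenvalues of $C_P$ to a Hermitian eigenvalue problem. Section 3 treats arbitrary orders, and Section 4 treats a random fixed order. Section 5 compares CCD with RCD and RPCD. Section 6 checks our formula against the rates computed in [15].

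### 1.4. Notation

Norms are Euclidean or spectral unless marked otherwise. Vectors may be complex, $i$ is the imaginary unit, and coordinates are indexed by $a$ and $b$. We write $\operatorname{diag}(X)$ for the diagonal part of $X$ and $X_{\rm low}$ for its strictly lower triangular part. The Hermitian and imaginary parts of $X$ are $(X+X^*)/2$ and $(X-X^*)/(2i)$. Throughout,
$$q:=\lceil\log_2n\rceil,$$
and $c$ denotes an absolute constant that may change from line to line.

## 2. The Epoch Matrix of CCD

The hypotheses in Sections 2 and 3 are invariant under symmetric permutations. We therefore take $P=I$ in the proofs of these sections and drop the subscript.

### 2.1. Triangular Truncation

For Hermitian $X$, define the Hermitian matrix
$$\mathcal H(X):=\frac{X_{\rm low}-X_{\rm low}^*}{2i}.$$
Then
$$X_{\rm low}+\tfrac12\operatorname{diag}(X)=\tfrac12X+i\mathcal H(X). \tag{2.1}$$
The following estimate is standard.

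**Lemma 2.1.** *If the spectrum of a Hermitian $n\times n$ matrix $X$ lies in an interval of length $w$, then $\|\mathcal H(X)\|\le qw/4$.*

*Proof.* Adding a real multiple of $I$ does not change $\mathcal H(X)$, so assume that $\|X\|\le w/2$. Partition the indices into consecutive blocks of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Then $\mathcal H(X)$ is the sum of $\mathcal H(X_{11})\oplus\mathcal H(X_{22})$ and a matrix of norm $\|X_{21}\|/2\le w/4$. The spectra of $X_{11}$ and $X_{22}$ lie in the same interval as that of $X$. The claim follows by induction, since $\mathcal H$ vanishes on $1\times1$ matrices. ∎

### 2.2. Eigenvalues of the Epoch Matrix

We allow each step to be $\alpha\in(0,2)$ times the exact one, and put $\eta:=2/\alpha-1$. Exact line search corresponds to $\alpha=\eta=1$. The epoch matrix is $C=I-\Gamma^{-1}A$, where by (2.1)
$$\Gamma:=L+\Delta/\alpha=\tfrac12(A+\eta\Delta)+i\mathcal H(A).$$
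Define
$$N:=A^{-1/2}\Gamma A^{-1/2},\qquad S:=A^{-1/2}\mathcal H(A)A^{-1/2}. \tag{2.2}$$
The matrix $N$ is real, and its imaginary part in the sense of Section 1.4 is $S$. The eigenvalues of $C$ are $z=1-1/\nu$, where $\nu$ ranges over the eigenvalues of $N$. Hence
$$1-|z|^2=\frac{2\operatorname{Re}\nu-1}{|\nu|^2}. \tag{2.3}$$
A large value of $\operatorname{Im}\nu$ therefore produces a slow mode. The next lemma locates these values by an argument of Kahan [3].

**Lemma 2.2.** *Suppose that $A\succeq\mu I$ and $\Delta\preceq I$. Let $s_1\ge\dots\ge s_n$ be the eigenvalues of $S$, and number the eigenvalues of $N$ so that $\operatorname{Im}\nu_1\ge\dots\ge\operatorname{Im}\nu_n$. Then for every $j$,*
$$0<2\operatorname{Re}\nu_j-1\le\frac\eta\mu,\qquad |\operatorname{Im}\nu_j-s_j|\le\frac{\eta q}{4\mu}.$$

*Proof.* The Hermitian part of $N$ is $X=\frac12(I+\eta A^{-1/2}\Delta A^{-1/2})$. Its spectrum lies in $(\frac12,\frac12+\frac{\eta}{2\mu}]$, which gives the first claim.

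Choose a unitary $U$ for which $U^*NU$ is lower triangular. Its strictly lower part is then $2(U^*XU)_{\rm low}$. Taking imaginary parts, we see that $U^*SU-2\mathcal H(U^*XU)$ is diagonal, with entries $\operatorname{Im}\nu_j$. By Lemma 2.1, $\|2\mathcal H(U^*XU)\|\le\eta q/(4\mu)$. Weyl's perturbation inequality gives the second claim. ∎

## 3. A Bound for Every Permutation

### 3.1. Truncations of Low-Rank Matrices

To show that $S$ has large eigenvalues, we need vectors on which $\mathcal H(A)$ is large and $A$ is small. The next lemma finds them in the null space of $G$. It is related to the classical results that connect the trace of one Hermitian component of a Volterra operator with the eigenvalue counts of the other [1].

**Lemma 3.1.** *Let $G\succeq0$ have rank at most $k$, diagonal entries at most $1$, and trace $\tau$. Let $j\ge1$, put $m:=k+j-1$, and suppose that $\tau>2m$. Then $\ker G\subset\mathbb C^n$ contains a $j$-dimensional subspace on which*
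$$x^*\mathcal H(G)x\ge\tfrac12\cot(\pi m/\tau)\,\|x\|^2 .$$

*Proof.* If a matrix $Z$ has positive definite imaginary part, its eigenvalues have arguments in $(0,\pi)$. Let $\operatorname{Arg}Z$ be the sum of these arguments. It is continuous in $Z$ and is an argument of $\det Z$.

Fix $s$ with $0<s<\frac12\cot(\pi m/\tau)$. For $y>0$, define
$$Z(y):=(s+iy)I-\mathcal H(G)+\tfrac i2G .$$
We evaluate $\operatorname{Arg}Z(y)$ in two ways.

By (2.1), $Z(y)$ is lower triangular with diagonal entries $s+i(y+G_{aa}/2)$. Since $\arctan$ is concave on $[0,\infty)$ and $0\le G_{aa}\le1$,
$$\lim_{y\downarrow0}\operatorname{Arg}Z(y)=\sum_a\arctan\frac{G_{aa}}{2s}\ge\tau\arctan\frac1{2s}>\pi m. \tag{3.1}$$

Next, write $Z(y)$ in blocks with respect to $\ker G\oplus\operatorname{range}G$. The first diagonal block is $Z_{00}=(s+iy)I-H_0$, where $H_0$ is the compression of $\mathcal H(G)$ to $\ker G$. The Schur complement $Z'=Z_{11}-Z_{10}Z_{00}^{-1}Z_{01}$ has order at most $k$. Its imaginary part is positive definite, because $w^*Z'w=x^*Zx$ for $x=(-Z_{00}^{-1}Z_{01}w,\,w)$.

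Since $\det Z=\det Z_{00}\det Z'$, the continuous function
$$\operatorname{Arg}Z-\operatorname{Arg}Z_{00}-\operatorname{Arg}Z'$$
takes values in $2\pi\mathbb Z$. As $y\to\infty$, each of the three matrices divided by $iy$ tends to an identity matrix, so this function tends to zero. It therefore vanishes identically, and
$$\operatorname{Arg}Z(y)\le\operatorname{Arg}Z_{00}(y)+\pi k .$$

Let $p$ be the number of eigenvalues of $H_0$ that are at least $s$. Then $\lim_{y\downarrow0}\operatorname{Arg}Z_{00}(y)\le\pi p$. Comparison with (3.1) gives $p+k>m$, that is, $p\ge j$. So the $j$th largest eigenvalue of $H_0$ is at least $s$. Letting $s$ increase to $\frac12\cot(\pi m/\tau)$ completes the proof. ∎

### 3.2. The Convergence Bound for CCD

We can now prove the first main result. The case $j=1$ is (1.6).

**Theorem 3.2.** *Let $A$ satisfy (1.5) and have diagonal entries at most $1$. For an integer $j\ge1$, put*
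$$\gamma_j:=\frac{\operatorname{tr}G}{2\pi\beta(k+j-1)} .$$
*If $\gamma_j>q$, then for every permutation $P$ the matrix $C_P$ has at least $2j$ eigenvalues $z$, counted with algebraic multiplicity, such that*
$$1-|z|^2\le\frac{\mu}{(\gamma_j-q)^2}.$$

*Proof.* Since $\gamma_j>1$ and $\beta\ge1$, Lemma 3.1 applies. For $0<\theta<\pi/2$ we have $\cot\theta\ge(\cos\theta)/\theta\ge1/\theta-1$. The lemma thus provides a $j$-dimensional subspace of $\ker G$ on which
$$x^*\mathcal H(G)x\ge(\beta\gamma_j-\tfrac12)\|x\|^2 .$$
By Lemma 2.1 and $\mu\le1$, we have $\|\mathcal H(B)\|\le q\beta/4$. Also $\frac12\le q\beta/2$. On this subspace, therefore,
$$x^*\mathcal H(A)x\ge\beta(\gamma_j-\tfrac34q)\|x\|^2,\qquad x^*Ax=x^*Bx\le\beta\mu\|x\|^2 .$$
The Courant–Fischer theorem gives
$$s_j\ge(\gamma_j-\tfrac34q)/\mu. \tag{3.2}$$

By Lemma 2.2 with $\eta=1$, the eigenvalues $\nu_1,\dots,\nu_j$ have imaginary parts at least $(\gamma_j-q)/\mu>0$. As $N$ is real, their conjugates are $j$ further eigenvalues. For all $2j$ of them, the numerator in (2.3) is at most $1/\mu$ and the denominator is at least $(\gamma_j-q)^2/\mu^2$. ∎

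The hypothesis can be checked from the spectrum alone. Let $A$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ with orthonormal eigenvectors $v_j$. For any $k<n$ we may take $G=\sum_{j\le k}(\lambda_j-\lambda_n)v_jv_j^T$, $\mu=\lambda_n$ and $\beta=\lambda_{k+1}/\lambda_n$. Then (1.6) applies with
$$\gamma=\frac{\lambda_n}{\lambda_{k+1}}\cdot\frac1{2\pi k}\sum_{j\le k}(\lambda_j-\lambda_n).$$

### 3.3. Random Starting Points and Other Steplengths

Theorem 3.2 supplies many slow modes, so the slowdown is visible from a random start and at moderate accuracy.

**Corollary 3.3.** *Let $A$ be as in Theorem 3.2, let $x^0\sim N(0,I)$, and let $\epsilon>0$. Suppose that*
$$\bar\gamma:=\frac{\operatorname{tr}G}{2\pi\beta(k+\epsilon n)}>q .$$
*Then CCD with any fixed permutation satisfies*
$$\mathbb E\|x^{\ell n}\|^2\ge\epsilon\,\mathbb E\|x^0\|^2\qquad\text{for all }\ell\le\frac{(\bar\gamma-q)^2}{2\mu}.$$

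*Proof.* Take $j=\lceil\epsilon n\rceil$, so that $\gamma_j\ge\bar\gamma$. Each of the $2j$ eigenvalues in Theorem 3.2 has $|z|^{2\ell}\ge1-\ell(1-|z|^2)\ge\frac12$. By Schur's inequality,
$$\mathbb E\|x^{\ell n}\|^2=\|C_P^\ell\|_F^2\ge\sum_z|z|^{2\ell}\ge j\ge\epsilon n. \qquad ∎$$

Suppose that $\beta$ is bounded and $\operatorname{tr}G$ is of order $n$. In the range $k/n\le\epsilon\ll1/q$, the number of epochs needed is then $\Omega(\mu^{-1}\epsilon^{-2})$, which is polynomial in $1/\epsilon$.

**Corollary 3.4.** *Let $A$ have unit diagonal and satisfy (1.5), with $\gamma=\gamma_1\ge3q$. For every permutation and every relaxation parameter $\alpha\in(0,2)$, the epoch matrix $C$ satisfies*
$$1-\rho(C)^2\le8\beta q\mu/\gamma .$$

*Proof.* If $\eta\le\gamma/q$, then (3.2) and Lemma 2.2 give $\operatorname{Im}\nu_1\ge\gamma/(2\mu)$. By (2.3),
$$1-\rho(C)^2\le4\eta\mu/\gamma^2\le4\mu/(q\gamma).$$

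Now let $\eta>\gamma/q$. Since $2k<\operatorname{tr}G\le n$, at least $n/2$ eigenvalues of $A$ are at most $\beta\mu$. From $\operatorname{tr}N=(n+\eta\operatorname{tr}A^{-1})/2$, some eigenvalue of $N$ has $\operatorname{Re}\nu\ge\eta/(4\beta\mu)$. For this eigenvalue, (2.3) is at most $2/\operatorname{Re}\nu\le8\beta q\mu/\gamma$. ∎

## 4. The Rate for Almost Every Permutation

In this section $A$ has unit diagonal, $\mu$ and $\Lambda$ are its extreme eigenvalues, and the line search is exact. The permutation is drawn uniformly once and then kept fixed.

### 4.1. Definitions and Technical Results

Put $M:=\mu A^{-1}$, so that $0\prec M\preceq I$. Define
$$W_j:=\Lambda^{-1}A^{1/2}\operatorname{diag}(M^j)A^{1/2},\qquad j=0,1,2,$$
and
$$\Theta^-:=\frac{\|W_1\|^3}{\|W_2\|},\qquad \Theta^+:=\max_{w\in\mathbb C^n,\ \|w\|=1}\frac{(w^*W_1w)^3}{w^*W_2w}. \tag{4.1}$$
We have $W_2\preceq W_1\preceq W_0\preceq I$. Since $M_{aa}^2\le(M^2)_{aa}$, the Cauchy–Schwarz inequality gives
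$$(w^*W_1w)^2\le w^*W_2w\qquad\text{when }\|w\|=1. \tag{4.2}$$
It follows that
$$\|W_1\|^2\le\Theta^-\le\Theta^+\le\|W_1\|\le1. \tag{4.3}$$

To generate the permutation, draw $t_1,\dots,t_n$ independently and uniformly from $[0,1]$, and update the coordinates in increasing order of $t_a$. In the original coordinates, the epoch matrix is $I-\Gamma^{-1}A$, where
$$\Gamma_{ab}=\tfrac12(I+A)_{ab}+\tfrac12A_{ab}\operatorname{sgn}(t_a-t_b). \tag{4.4}$$
As before, $N=A^{-1/2}\Gamma A^{-1/2}$ and $S$ is its imaginary part. Formula (2.3) and Lemma 2.2 remain valid, since these matrices are permutation-similar to those of Section 2.

We expand the sign function in a Fourier series. Let $T$ and $E_m$ be the diagonal matrices with entries $t_a$ and $e^{-2\pi imt_a}$, respectively. With $m$ ranging over the integers satisfying $0<|m|\le n$, define the block row $F$ and the block diagonal matrices $J$ and $\mathbf W_j$ by
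$$F:=\left[\frac{E_mA^{1/2}}{\sqrt{2\pi|m|\Lambda}}\right]_m,\qquad J:=\bigoplus_m\operatorname{sgn}(m)I,\qquad \mathbf W_j:=\bigoplus_m\frac{W_j}{2\pi|m|}.$$

**Lemma 4.1.** *We have*
$$\Gamma=\tfrac12(I+A)+(TA-AT)+i\Lambda FJF^*+R,\qquad \mathbb E\|R\|^2\le\Lambda, \tag{4.5}$$
*and*
$$\mathbb E\,\|F^*M^jF-\mathbf W_j\|^2\le\frac{c\log^4n}{\Lambda},\qquad j=0,1,2. \tag{4.6}$$

The proof is in Appendix A.

### 4.2. Two-Sided Bounds on the Rate

**Theorem 4.2.** *Consider any sequence of unit-diagonal positive definite matrices with $\Lambda/\log^4n\to\infty$. With probability tending to $1$, a uniformly random permutation $P$ satisfies*
$$\Theta^--o(1)\le\frac{4\pi^2\mu}{\Lambda^2g_P}\le\Theta^++o(1).$$

*Proof.* By Lemma 4.1 and Markov's inequality, with probability tending to $1$ we have
$$\|R\|=o(\Lambda),\qquad F^*M^jF=\mathbf W_j+o(1)\quad(j=0,1,2).$$
We work on this event. Here and below, $o(1)$ denotes a term whose norm is bounded by a deterministic sequence tending to zero. In particular $\|F\|^2=1/(2\pi)+o(1)$, so (4.5) gives $\|\Gamma\|\le4\Lambda$ for large $n$.

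Put $Y:=M^{1/2}F$. We have $\|M^{1/2}(I+A)M^{1/2}\|\le2$ and $\|AM^{1/2}\|\le\sqrt\Lambda$. Hence (4.5) yields
$$\frac\mu\Lambda N=\frac1\Lambda M^{1/2}\Gamma M^{1/2}=iYJY^*+o(1). \tag{4.7}$$

*Step 1: relations for an eigenvector.* Let $\xi$ be a unit eigenvector of $N$ with eigenvalue $\nu$, and let $z=1-1/\nu$. Put
$$\omega:=\mu\nu/\Lambda,\qquad r:=\xi^*M\xi\in(0,1].$$
Then $2\operatorname{Re}\nu-1=\xi^*A^{-1}\xi=r/\mu$, and (2.3) becomes
$$\theta:=\frac{\mu}{\Lambda^2(1-|z|^2)}=\frac{|\omega|^2}{r}. \tag{4.8}$$
We must estimate the maximum of $\theta$ over all eigenvalues. From $\omega=\Lambda^{-1}\xi^*M^{1/2}\Gamma M^{1/2}\xi$ we obtain
$$|\omega|\le4r,\qquad \theta\le4|\omega|. \tag{4.9}$$

Let $y:=JY^*\xi$, which is bounded in norm. By (4.7), $\omega\xi=iYy+o(1)$. Take squared norms of this equation, first as it stands and then after multiplying by $M^{1/2}$. This gives
$$|\omega|^2=y^*\mathbf W_1y+o(1),\qquad |\omega|^2r=y^*\mathbf W_2y+o(1). \tag{4.10}$$
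Multiplying instead by $JY^*$ gives $\omega y=iJ\mathbf W_1y+o(1)$. Since $|y^*J\mathbf W_1y|\le y^*\mathbf W_1y$, we conclude that
$$|\omega|\,\|y\|^2\le|\omega|^2+o(1). \tag{4.11}$$
All these error terms are uniform over the eigenvalues.

*Step 2: the upper bound.* By (4.1), each block $y_m$ of $y$ satisfies
$$\frac{y_m^*W_1y_m}{2\pi|m|}\le\left(\frac{\Theta^+}{4\pi^2}\right)^{1/3}\left(\frac{y_m^*W_2y_m}{2\pi|m|}\right)^{1/3}\|y_m\|^{4/3}.$$
Summing over $m$ and applying Hölder's inequality, we obtain
$$(y^*\mathbf W_1y)^3\le\frac{\Theta^+}{4\pi^2}\,(y^*\mathbf W_2y)\,\|y\|^4. \tag{4.12}$$

Fix $\epsilon>0$. If $|\omega|<\epsilon$, then $\theta<4\epsilon$ by (4.9). Otherwise $r\ge\epsilon/4$, and $\|y\|^2\le|\omega|+o(1)$ by (4.11). Substituting this and (4.10) into (4.12) gives
$$|\omega|^6\le\frac{\Theta^+}{4\pi^2}|\omega|^4r+o(1).$$
Division by $|\omega|^4r\ge\epsilon^5/4$ shows that $4\pi^2\theta\le\Theta^++o(1)$. As $\epsilon$ is arbitrary, the upper bound follows.

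*Step 3: the lower bound.* Fix $\epsilon>0$. If $\|W_1\|<\epsilon$, then $\Theta^-<\epsilon$ by (4.3). We may thus assume that $\|W_1\|\ge\epsilon$, and hence $\|W_2\|\ge\epsilon^2$ by (4.2).

Put $\lambda:=\|W_1\|/(2\pi)$. Choose a unit vector $y_0$, supported on the block $m=1$, with $\mathbf W_1y_0=\lambda y_0$. Since $Y^*Y=\mathbf W_1+o(1)$,
$$\|Yy_0\|^2=\lambda+o(1),\qquad (Yy_0)^*YJY^*(Yy_0)=\lambda^2+o(1).$$
By (4.7), $\mu S/\Lambda=YJY^*+o(1)$, and therefore $\mu s_1/\Lambda\ge\lambda-o(1)$. Because $q/\Lambda\to0$, Lemma 2.2 provides an eigenvalue with $|\omega|\ge\lambda-o(1)$.

For this eigenvalue, (4.10) and (4.11) give
$$|\omega|^2r\le\frac{\|W_2\|}{2\pi}\|y\|^2+o(1)\le\frac{\|W_2\|}{2\pi}|\omega|+o(1).$$
Both $|\omega|$ and $\|W_2\|$ are bounded away from zero, so
$$\theta=\frac{|\omega|^2}r\ge\frac{2\pi|\omega|^3}{\|W_2\|}-o(1)\ge\frac{\Theta^-}{4\pi^2}-o(1). \qquad ∎$$

By (4.3), almost every order satisfies $g_P\ge(4\pi^2-o(1))\mu/\Lambda^2$. Moreover, $g_P=O(\mu/\Lambda^2)$ with probability tending to $1$ if and only if $\|W_1\|$ stays bounded away from zero.

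Since $(A^{-1})_{aa}\ge1$, we always have $\|W_1\|\ge\mu$. So if $\mu$ is bounded away from zero, then $1/g_P$ is of order $\Lambda^2$ for almost every order.

### 4.3. Explicit Rates

Define the *leverage scores* $h_a:=1-\mu(A^{-1})_{aa}\in[0,1)$ and the *effective dimension* $d:=\sum_ah_a$. These are the usual quantities of ridge regression for the Gram matrix $A-\mu I$ with regularization $\mu$. In particular, $d\le\operatorname{rank}(A-\mu I)$. Recall $v$, $m_1$ and $m_2$ from (1.7).

**Corollary 4.3.** *In the setting of Theorem 4.2, formula (1.7) holds with probability tending to $1$ in each of the following cases.*

*(a) Either $\max_ah_a\to0$ or $d/\Lambda\to0$. In this case*
$$g_P=(4\pi^2+o(1))\,\mu/\Lambda^2 .$$

*(b) The quantity $\mu m_1$ is bounded away from zero, and the second largest eigenvalue of $A$ is $o(\Lambda)$.*

*(c) The quantity $\mu m_1$ is bounded away from zero, and $\max_{a,b}|(M^j)_{aa}-(M^j)_{bb}|\to0$ for $j=1,2$.*

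*Proof.* Put $p_j:=\mu^jm_j=v^TW_jv$, so that $p_1^2\le p_2\le p_1\le1$. It suffices to show that $p_1$ is bounded away from zero and that $\Theta^\pm=p_1^3/p_2+o(1)$.

In case (a), we use $\Lambda v_a^2\le A_{aa}=1$ to obtain
$$1-p_1=\sum_av_a^2h_a\le\min\{\max_ah_a,\ d/\Lambda\}\to0 .$$
Thus $p_1$, $p_2$ and $\|W_1\|$ tend to $1$, and so do $\Theta^\pm$ by (4.3).

In cases (b) and (c), we have $W_j=p_jA/\Lambda+o(1)$ for $j=1,2$. For (b) this follows from $(A/\Lambda)^{1/2}=vv^T+o(1)$, and for (c) from $\operatorname{diag}(M^j)=p_jI+o(1)$. Hence $\Theta^-=p_1^3/p_2+o(1)$.

Let $w$ attain the maximum in (4.1), and put $\phi:=w^*Aw/\Lambda\le1$. By (4.2) and (4.3),
$$\phi\ge w^*W_1w\ge\Theta^+\ge p_1^2,$$
so $\phi$ is bounded away from zero. Consequently $\Theta^+=\phi^2p_1^3/p_2+o(1)\le p_1^3/p_2+o(1)$. Since $\Theta^+\ge\Theta^-$, the proof is complete. ∎

**Sharpness of Theorem 3.2.** Let $A$ be the direct sum of $k$ copies of $\mu I+(1-\mu)\mathbf 1\mathbf 1^T$, each of order $n/k$, where $\mu\le\frac12$ and $n/(k\log^4n)\to\infty$. The blocks decouple and each is permutation invariant, so $g_P$ does not depend on $P$. Here $\beta=1$, $\Lambda=\mu+2\pi\gamma$ and $h_a\le k/n$. Case (a) gives $g_P=(1+o(1))\mu/\gamma^2$, which matches (1.6).

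We now return to the family (1.4).

**Corollary 4.4.** *Let $A$ have the form (1.4), with $V$ any orthogonal matrix, $0<\delta\le\frac12$, and the diagonal entries of $\Sigma$ in a fixed compact subinterval of $(0,\infty)$. Put $\Delta=\operatorname{diag}(A)$. As $n\to\infty$, we have $g_P=O(\delta/n^2)$ uniformly over all $P$. For a uniformly random $P$, with probability tending to $1$,*
$$g_P=(1+o(1))\,\frac{4\pi^2\operatorname{tr}(\Delta A^{-2})}{(1-\delta)^2(\operatorname{tr}A^{-1})^3}. \tag{4.13}$$

*Proof.* The diagonal entries of $A$ are bounded above and away from zero. Divide $A$ by the largest of them and apply Theorem 3.2 with $k=1$. Then $\gamma$ is of order $n$ and $\mu$ is of order $\delta$, which proves the first claim.

For the second, write
$$\hat A:=\Delta^{-1/2}A\Delta^{-1/2}=\delta\hat B+uu^T,\qquad u_a^2=(1-\delta)/A_{aa}.$$
The eigenvalues of $\hat B$ are bounded above and away from zero, and $\|u\|^2$ is of order $n$. For $\hat A$ we therefore have $\Lambda=\|u\|^2+O(1)$ and $v=\pm u/\|u\|+o(1)$, and all the other eigenvalues are of order $\delta$.

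Since $(\hat A^{-1})_{aa}=A_{aa}(A^{-1})_{aa}$ and $(\hat A^{-2})_{aa}=A_{aa}(A^{-1}\Delta A^{-1})_{aa}$, we obtain
$$\mu m_1=\frac{\mu(1-\delta)\operatorname{tr}A^{-1}}{\|u\|^2}+o(1),\qquad \mu^2m_2=\frac{\mu^2(1-\delta)\operatorname{tr}(\Delta A^{-2})}{\|u\|^2}+o(1).$$
Both quantities are bounded away from zero, because $n-1$ eigenvalues of $A$ are $O(\delta)$. Corollary 4.3(b) now gives (4.13). ∎

If $V$ is Haar distributed, then $P^TAP$ has the same distribution as $A$. In that case (4.13) holds for the natural order with probability tending to $1$.

## 5. Comparison with RCD and RPCD

Let $\sigma$ be the least eigenvalue of $A$ after scaling to unit diagonal. The analysis of Nesterov [7] gives
$$\mathbb Ef(x^{\ell n})\le(1-\sigma/n)^{\ell n}f(x^0)\qquad\text{for RCD},$$
and Li and Sun [6, Corollary 3.7] prove that
$$\mathbb Ef(x^{\ell n})\le(1-\min\{\sigma,\tfrac12\})^\ell f(x^0)\qquad\text{for RPCD}.$$

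Under the assumptions of Theorem 3.2 we have $\sigma\ge\mu$. Both methods therefore reach relative accuracy $\epsilon$ in $O(\mu^{-1}\log(1/\epsilon))$ epochs. If $\gamma\ge2q$, then CCD needs
$$\Omega\big(\gamma^2\mu^{-1}\log(1/\epsilon)\big)$$
epochs from its worst starting point, even with the best order for that matrix.

Ridge regression is a concrete case. Let $X\in\mathbb R^{k\times n}$ be *any* matrix with unit columns, let $\lambda>0$, and take $A=(\lambda I+X^TX)/(1+\lambda)$. Then
$$\beta=1,\qquad \mu=\frac{\lambda}{1+\lambda},\qquad \gamma=\frac{n}{2\pi k(1+\lambda)}.$$
This is the Hessian of the dual problem with $n$ examples and $k$ features. It is also the Hessian of the primal problem with $n$ features and $k$ examples. For $\lambda\le1$ and $n\ge8\pi kq$, every fixed order loses a factor $\Omega((n/k)^2)$ on every data set. This is consistent with the behavior of cyclic dual coordinate ascent seen in [12].

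Two related methods inherit the slowdown.

- A backward sweep is the adjoint of a forward sweep in the $A$-inner product. Hence a double sweep of symmetric Gauss–Seidel has spectral radius at least $1-g_P$.
- The systematic-scan Gibbs sampler for a Gaussian with precision matrix $A$ converges at rate $\rho(C_P)$ [11], so both main theorems apply to it.

Our results have limits. Theorem 4.2 does not identify the order of $g_P$ when $\|W_1\|\to0$, nor its leading constant when $\Theta^-$ and $\Theta^+$ stay apart. We also do not settle the conjecture of [4], which implies that RPCD is asymptotically at least as fast as RCD on every quadratic.

## 6. Comparison with Computed Rates

Wright and Lee [15, Tables 1 and 2] report $1-\rho(C)^2$ for
$$A=\delta I+\epsilon D+(1-\delta)\mathbf 1\mathbf 1^T,\qquad n=100,$$
where $D$ is diagonal with entries in $[0,1]$. They do not list these entries, so we assume that they are spread uniformly. Replacing the traces in (4.13) by integrals gives
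$$g_P\approx\frac{4\pi^2}{(1-\delta)^2n^2\bar m^3}\left(\frac{1-\delta}{\delta(\delta+\epsilon)}+\bar m\right),\qquad \bar m:=\frac{\log(1+\epsilon/\delta)}{\epsilon}. \tag{6.1}$$

The table compares (6.1) with the published values. The formula has no fitted parameter, and it agrees with all ten values to within 9%. This comparison is an illustration and plays no part in the proofs.

| $\delta$ | 0.001 | 0.003 | 0.01 | 0.03 | 0.1 |
|---|---|---|---|---|---|
| $\epsilon=\delta$, from [15] | 5.90e-6 | 1.72e-5 | 6.09e-5 | 1.95e-4 | 7.55e-4 |
| $\epsilon=\delta$, from (6.1) | 5.94e-6 | 1.79e-5 | 6.07e-5 | 1.91e-4 | 7.60e-4 |
| $\epsilon=\sqrt{\delta/10}$, from [15] | 2.80e-5 | 5.02e-5 | 9.80e-5 | 2.35e-4 | 7.81e-4 |
| $\epsilon=\sqrt{\delta/10}$, from (6.1) | 2.61e-5 | 4.85e-5 | 1.06e-4 | 2.46e-4 | 7.60e-4 |

## Appendix A. Proof of Lemma 4.1

**Proof of (4.5).** For $-1<t<1$, the Fourier series of the sawtooth function gives
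$$\tfrac12\operatorname{sgn}(t)=t+\sum_{m\ge1}\frac{\sin2\pi mt}{\pi m}=t+i\sum_{0<|m|\le n}\frac{e^{-2\pi imt}}{2\pi m}+r_n(t),$$
where $r_n(t):=\sum_{m>n}\sin(2\pi mt)/(\pi m)$. Substitution into (4.4) gives the identity in (4.5), with $R_{ab}=A_{ab}\,r_n(t_a-t_b)$.

We have $R_{aa}=0$. For $a\ne b$, the difference $t_a-t_b$ is uniform modulo $1$, so
$$\mathbb E\,r_n(t_a-t_b)^2=\sum_{m>n}\frac1{2\pi^2m^2}\le\frac1n .$$
Hence $\mathbb E\|R\|^2\le\mathbb E\|R\|_F^2\le\operatorname{tr}(A^2)/n\le\Lambda$.

**Proof of (4.6).** We use the matrix Khintchine inequality (see [14]). For fixed complex $d_1\times d_2$ matrices $X_a$ and independent uniform signs $\varepsilon_a$, it states that
$$\mathbb E\Big\|\sum_a\varepsilon_aX_a\Big\|^2\le c\log(d_1+d_2)\max\Big\{\Big\|\sum_aX_aX_a^*\Big\|,\ \Big\|\sum_aX_a^*X_a\Big\|\Big\}. \tag{A.1}$$
The same bound holds when the $\varepsilon_a$ are independent and uniform on the unit circle. To see this, multiply them by independent signs, which preserves their distribution, and condition on the original variables.

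Let $Q:=M^j$, a real symmetric matrix with $\|Q\|\le1$. For nonzero integers $m$ and $m'$, put
$$Z_{mm'}:=A^{1/2}\big(E_m^*QE_{m'}-1_{\{m=m'\}}\operatorname{diag}(Q)\big)A^{1/2}.$$
We claim that
$$\mathbb E\|Z_{mm'}\|^2\le c\Lambda\log^2n. \tag{A.2}$$
The $(m,m')$ block of $F^*QF-\mathbf W_j$ is $Z_{mm'}/(2\pi\Lambda\sqrt{|mm'|})$. The squared norm of a block matrix is at most the sum of the squared norms of its blocks, and $\sum_{0<|m|\le n}1/|m|\le c\log n$. So (A.2) implies (4.6).

To prove (A.2), let $u_a:=A^{1/2}e_a$, where $e_a$ is the $a$th coordinate vector. Then $\|u_a\|=1$ and $\sum_au_au_a^T=A$. Let $\zeta_a$ and $\zeta_a'$ be the diagonal entries of $E_m^*$ and $E_{m'}$, respectively.

The diagonal of $Q$ contributes nothing to $Z_{mm'}$ when $m=m'$. When $m\ne m'$, it contributes $\sum_a\zeta_a\zeta_a'Q_{aa}u_au_a^T$. The variables $\zeta_a\zeta_a'$ are then independent and uniform on the unit circle. By (A.1), this contribution has mean squared norm at most $c\Lambda\log n$.

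For the off-diagonal part we use the usual decoupling by a random partition [10]. This part equals four times the average, over all subsets $\mathcal I\subset\{1,\dots,n\}$, of
$$Z^{\mathcal I}:=\sum_{a\in\mathcal I}\zeta_au_aw_a^T,\qquad w_a:=\sum_{b\notin\mathcal I}Q_{ab}\zeta_b'u_b .$$
By convexity, it suffices to bound $\mathbb E\|Z^{\mathcal I}\|^2$ for each fixed nonempty $\mathcal I$.

Condition on the $t_b$ with $b\notin\mathcal I$, which fixes the $w_a$. The matrix with columns $w_a$ has norm at most $\|A^{1/2}\|\,\|Q\|\le\sqrt\Lambda$. Also,
$$\Big\|\sum_{a\in\mathcal I}\|w_a\|^2u_au_a^T\Big\|\le\Lambda\max_a\|w_a\|^2 .$$
Applying (A.1) and then removing the conditioning, we obtain
$$\mathbb E\|Z^{\mathcal I}\|^2\le c\Lambda\log n\,\big(1+\mathbb E\max_a\|w_a\|^2\big).$$

Finally, $\max_a\|w_a\|$ is the norm of the rectangular block diagonal matrix
$$\bigoplus_{a\in\mathcal I}w_a=\sum_{b\notin\mathcal I}\zeta_b'X_b,\qquad X_b:=\bigoplus_{a\in\mathcal I}Q_{ab}u_b .$$
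This matrix has at most $n^2$ rows and $n$ columns. Both $\|\sum_bX_bX_b^*\|$ and $\|\sum_bX_b^*X_b\|$ are at most $\max_a\sum_bQ_{ab}^2\le1$. A further application of (A.1) gives $\mathbb E\max_a\|w_a\|^2\le c\log n$. This proves (A.2), and hence the lemma. ∎
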